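\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Finite posets of Hausdorff group topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite poset is isomorphic to the poset of all Hausdorff group topologies on some group if and only if it is a non-empty join-semilattice. The same holds for posets of finite length. In particular, every finite lattice arises in this way, and every non-zero cardinal is the number of Hausdorff group topologies on some group. We also construct a countable group with two Hausdorff group topologies which are joined both by a non-refinable chain of length $2$ and by an infinite chain. This solves Arnautov's Problem 14.5(c) from the Kourovka Notebook.
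\end{abstract}

\maketitle

\section{Introduction and main results}

For a group $G$, let $\HH(G)$ be the set of all Hausdorff group topologies on $G$, ordered by inclusion. The discrete topology is the largest element of $\HH(G)$, and any two elements of $\HH(G)$ have a supremum. So $\HH(G)$ is a non-empty \emph{join-semilattice}. It need not be a lattice, because the infimum of two Hausdorff group topologies may fail to be Hausdorff. A chain $a_0<\dots<a_k$ in a poset has \emph{length} $k$, and it is \emph{non-refinable} if no element lies strictly between two consecutive members. A poset has \emph{finite length} if the lengths of its finite chains are bounded.

Markov \cite{Markov} asked whether $\HH(G)$ can be a singleton for an infinite group $G$. Such groups were constructed by Shelah \cite{Shelah} under the Continuum Hypothesis, and by Hesse \cite{Hesse} and Ol'shanskii \cite{Ol} in ZFC. If $G$ is countable and $\HH(G)$ is not a singleton, then $|\HH(G)|=2^{\mathfrak c}$; see \cite{DP}. Yang and Zhang have recently shown that uncountable groups behave differently.

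\begin{theorem}[{\cite[Theorem 1.1]{YZ}}]\label{thm:YZ}
Every finite distributive lattice is isomorphic to $\HH(G)$ for some group $G$ of cardinality $\mathfrak c$.
\end{theorem}

Each group in Theorem \ref{thm:YZ} has an abelian subgroup which is open in all of its Hausdorff group topologies. Since the group topologies on an abelian group form a modular lattice, groups of this kind cannot realize even the five-element non-modular lattice.

Our first main result determines all finite posets of the form $\HH(G)$.

\begin{theorem}\label{thm:main}
For a poset $\mathbb P$ of finite length, in particular for a finite poset, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\mathbb P$ is isomorphic to $\HH(G)$ for some group $G$;
\item[(ii)] $\mathbb P$ is a non-empty join-semilattice.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

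In 1999, Arnautov posed a series of questions on non-refinable chains of group topologies \cite[Problem 14.5]{Kourovka}. Theorem \ref{thm:YZ} answers part (a) negatively, and part (d) was settled by Peng \cite{Peng}. Part (c), which to our knowledge has remained open, is the following.

\begin{problem}[{\cite[Problem 14.5(c)]{Kourovka}}]\label{prob:Arnautov}
Does there exist a countable group $G$ such that $\HH(G)$ contains a finite non-refinable chain $\tau_0<\dots<\tau_k$, as well as an infinite chain lying strictly between $\tau_0$ and $\tau_k$?
\end{problem}

By Arnautov's bound on the lengths of chains \cite{Arnautov}, such a group cannot be nilpotent. Our second main result is a version of Theorem \ref{thm:main} for intervals. It gives a positive answer to Problem \ref{prob:Arnautov}, with the smallest possible value $k=2$ (Corollary \ref{cor:Arnautov}).

\begin{theorem}\label{thm:countable}
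For every countable lattice $L$, there exist a countable group $G$ and metrizable topologies $\tau_a\in\HH(G)$, $a\in L$, such that:
\begin{itemize}
\item[(i)] $\tau_a\subseteq\tau_b$ if and only if $a\le b$;
\item[(ii)] if $a\le b$ and the interval $[a,b]$ of $L$ has finite length, then every group topology $\tau$ on $G$ with $\tau_a\subseteq\tau\subseteq\tau_b$ equals $\tau_c$ for some $c\in[a,b]$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:countable} is proved in Section \ref{sec:countable}.

Several of our tools have predecessors. Amalgamation over malnormal subgroups is central to Shelah's construction \cite{Shelah}, and equations with exactly one non-solution were studied by Klyachko and Trofimov \cite{KT}. Yang and Zhang force a subgroup to be open by making it a centralizer of finitely many elements of a discrete normal subgroup \cite[Lemma 3.1]{YZ}. They also use topologies given by the tails of a direct sum to embed finite lattices into $\HH(G)$ as sublattices \cite[Theorem 4.1]{YZ}. We use both devices. Most of our work goes into ruling out all other topologies when the small neighbourhoods are far from commutative.

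Section \ref{sec:cor} collects consequences of the two theorems. In Section \ref{sec:rigid} we introduce rigid subgroups, an equivariant form of malnormal subgroups. They are used in Section \ref{sec:terms} to build a group on which prescribed maps are products of automorphisms and their pointwise inverses (Theorem \ref{thm:terms}). Section \ref{sec:appl} applies this twice. Theorem \ref{thm:open} makes any given family of subgroups open in all Hausdorff group topologies of a larger group, and Theorem \ref{thm:T} encodes a lattice in a group with operators. The main results are then proved in Sections \ref{sec:main} and \ref{sec:countable} by classifying topologies on sums of copies of this group. Section \ref{sec:questions} lists open questions.

Throughout, $F(Z)$ is the free group on a set $Z$, and ``neighbourhood'' means ``neighbourhood of the identity''.

\section{The number of group topologies and Arnautov's problem}\label{sec:cor}

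Theorem \ref{thm:main} shows that distributivity is not needed for a finite lattice to be realized.

\begin{corollary}
Every finite lattice is isomorphic to $\HH(G)$ for some group $G$.
\end{corollary}

\begin{corollary}
For every cardinal $\kappa$, there exists a group with exactly $\kappa$ non-discrete Hausdorff group topologies, and these topologies are pairwise incomparable. In particular, $\HH(G)$ can be countably infinite.
\end{corollary}
\begin{proof}
An antichain of size $\kappa$ with a largest element adjoined is a join-semilattice of length at most $1$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
There exists a countable group $G$ such that every finite lattice is isomorphic to an interval of $\HH(G)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:countable} to the ordinal sum of a sequence listing all finite lattices up to isomorphism.
\end{proof}

\begin{corollary}\label{cor:Arnautov}
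There exists a countable group $G$ such that $\HH(G)$ contains a non-refinable chain of length $2$ and an infinite chain lying strictly between its endpoints.
\end{corollary}
\begin{proof}
Let $L$ consist of the rational numbers in $[0,1]$ and one more element $p$, which satisfies $0<p<1$ and is incomparable with all other rationals. Then $L$ is a countable lattice in which $[0,p]$ and $[p,1]$ have two elements each. By Theorem \ref{thm:countable}, the chain $\tau_0<\tau_p<\tau_1$ is non-refinable, and the topologies $\tau_q$ for rational $0<q<1$ form an infinite chain between $\tau_0$ and $\tau_1$.
\end{proof}

\section{Rigid subgroups of amalgamated products}\label{sec:rigid}

We need the following standard properties of amalgamated products and trees.

\begin{fact}[{\cite[Chapter I, \S\S1 and 4]{Serre}}]\label{fact:amalgam}
Let $Q$ be the free product of groups $Q_i$, $i\in I$, amalgamating a common subgroup $R$.
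\begin{itemize}
\item[(i)] Call a product $a_1\cdots a_m$, $m\ge1$, \emph{reduced} if $a_l\in Q_{i_l}\setminus R$ and $i_l\ne i_{l+1}$ for all $l$. A reduced product does not belong to $R$. If two reduced products $a_1\cdots a_m$ and $b_1\cdots b_{m'}$ are equal, then $m=m'$, and for every $l$ the elements $a_l,b_l$ lie in the same factor and $a_1\cdots a_lR=b_1\cdots b_lR$.
\item[(ii)] The graph with vertex set $Q/R\sqcup\bigsqcup_{i}Q/Q_i$ in which $zR$ is joined to $zQ_i$, for all $z\in Q$ and $i\in I$, is a tree.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Chapter I, \S4.3]{Serre}}]\label{fact:bounded}
A group which acts on a tree without inversions and has a bounded orbit fixes a vertex.
\end{fact}

We call the tree in Fact \ref{fact:amalgam}(ii) the \emph{tree of the amalgam}.

\begin{lemma}\label{lem:conj}
In the setting of Fact \ref{fact:amalgam}, suppose that $x\in Q_i$ is not conjugate in $Q_i$ to an element of $R$. Then $x$ is not conjugate in $Q$ to an element of any other factor.
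\end{lemma}
\begin{proof}
The element $x$ fixes the vertex $Q_i$ of the tree and none of its neighbours. Hence it fixes no other vertex.
\end{proof}

An \emph{$E$-group} is a group $K$ on which a group $E$ acts by automorphisms. An \emph{$E$-subgroup} is an $E$-invariant subgroup. For $\Delta\le E$, the set of $\Delta$-fixed points of an $E$-set $X$ is denoted by $X^\Delta$, and $\Stab(x)$ is the stabilizer of $x$ in $E$. The group $K\rtimes E$ acts on the \emph{set} $K$ by $(k,\gamma)\cdot x=k\gamma(x)$. This action permutes the left cosets of every $E$-subgroup $D$, and the stabilizer of the coset $D$ is $D\rtimes E$.

\begin{definition}
An $E$-subgroup $D$ of $K$ is \emph{rigid in $K$} if every subgroup of $K\rtimes E$ which preserves each of two distinct left cosets of $D$ fixes a point in each of them.
\end{definition}

The trivial subgroup is rigid. Recall that $D$ is \emph{malnormal} in $K$ if $D\cap xDx^{-1}=\{1\}$ for all $x\in K\setminus D$.

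\begin{lemma}\label{lem:mal}
Let $D$ be rigid in $K$. Then $D$ is malnormal in $K$. Consequently, for $x,y\in K\setminus D$ there is at most one pair $(a,b)\in D\times D$ with $ax=yb$.
\end{lemma}
\begin{proof}
For $x\notin D$, the group $D\cap xDx^{-1}$ preserves $D$ and $xD$, so it fixes a point. Since $K$ acts freely on itself, this group is trivial. If $ax=yb$ and $a'x=yb'$, then $x^{-1}a^{-1}a'x=b^{-1}b'\in D$. Hence $a=a'$ and $b=b'$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Q$ be the free product of $E$-groups $Q_i$ amalgamating a common $E$-subgroup $R$ which is rigid in every $Q_i$. Then:
\begin{itemize}
\item[(i)] $R$ and all $Q_i$ are rigid in $Q$;
\item[(ii)] for every $\Delta\le E$, the group $Q^\Delta$ is generated by the groups $Q_i^\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $Q\rtimes E$ acts on the tree of the amalgam. Suppose that a subgroup $A$ preserves two distinct cosets of $R$. Then $A$ fixes every vertex of the geodesic joining them. Two successive $R$-cosets on this geodesic lie in a common coset $zQ_i$, and $z^{-1}Az\le Q_i\rtimes E$. Since $R$ is rigid in $Q_i$, it follows that $A$ fixes a point in every $R$-coset on the geodesic.

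(i) In particular, $R$ is rigid in $Q$. The geodesic joining two distinct cosets of $Q_i$ passes through two distinct $R$-cosets, one contained in each of them. So $Q_i$ is rigid as well.

(ii) Let $z\in Q^\Delta\setminus R$, and apply the first paragraph to $A=\Delta$ and the cosets $R$, $zR$. We get $\Delta$-fixed points $1=y_0,y_1,\dots,y_m=z$ in the successive $R$-cosets of the geodesic. Each $y_{l-1}^{-1}y_l$ belongs to some $Q_i^\Delta$, and $z$ is the product of these elements.
\end{proof}

\section{Expressing maps through automorphisms}\label{sec:terms}

\begin{definition}\label{def:term}
For a group $\Phi$, a \emph{$\Phi$-term} is an expression
\[
w(x)=\varphi_1(x)^{\varepsilon_1}\cdots\varphi_k(x)^{\varepsilon_k},\qquad\text{where }\varphi_l\in\Phi,\ \varepsilon_l=\pm1,\ \varepsilon_1+\dots+\varepsilon_k=0.
\]
\end{definition}

A $\Phi$-term defines a self-map of every $\Phi$-group. This map is continuous in every $\Phi$-invariant group topology.

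\begin{theorem}\label{thm:terms}
Let $E$ be a group, $Z$ an $E$-set, $C$ an abelian $E$-group and $J$ a non-empty set. For $j\in J$, let $r_j$ be a map from the set of subgroups of $E$ to $F(Z)\times C$ such that $r_j(\gamma\Delta\gamma^{-1})=\gamma(r_j(\Delta))$ for all $\gamma\in E$ and $\Delta\le E$.

Then there exist a free group $\Phi$ with $|\Phi|\le\max\{|J|,\omega\}$, $\Phi$-terms $w_j$ for $j\in J$, and an $(E\times\Phi)$-group $S$ containing $F(Z)\times C$ as an $E$-subgroup, such that $C$ is central in $S$ and is fixed pointwise by $\Phi$, and:
\begin{itemize}
\item[(i)] $w_j(x)=r_j(\Stab(xC))$ for all $j\in J$ and $x\in S\setminus C$;
\item[(ii)] for every $\Delta\le E$, the group $(S/C)^\Delta$ is generated by $\{\varphi(\xi)C:\varphi\in\Phi,\ \xi\in Z^\Delta\}$;
\item[(iii)] if $C=\{1\}$, then $F(Z)$ is malnormal in $S$, and $\varphi(x)$ is not conjugate to $x$ in $S$ whenever $x\in F(Z)\setminus\{1\}$ and $\varphi\in\Phi\setminus\{1\}$.
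\end{itemize}
\end{theorem}

\begin{proof}
For every $j\in J$, take eighteen \emph{ordinary} letters, divided into three sextuples, and one \emph{special} letter $s_j$. Let $\Phi$ be the free group on all these letters. Let $\Lambda$ be the set of the letters and their inverses; the inverse of a letter is called ordinary or special accordingly. For an ordinary letter $t$ and a sextuple $t_1,\dots,t_6$, put
\begin{gather}
u_t(x)=t(x)\,x\,t(x)^{-1}x^{-1}\,t(x),\label{eq:u}\\
W(x)=u_{t_1}(x)\,u_{t_2}(x)^{-1}\,u_{t_3}(x)\,u_{t_4}(x)^{-1}\,u_{t_5}(x)\,u_{t_6}(x)^{-1}.\label{eq:W}
\end{gather}
Let $W_{j,1},W_{j,2},W_{j,3}$ be the terms \eqref{eq:W} given by the three sextuples of $j$, and define $\Phi$-terms
\[
v_j(x)=W_{j,1}(x)W_{j,2}(x)W_{j,3}(x),\qquad w_j(x)=v_j(x)^{-1}s_j(v_j(x)).
\]
Until the last part of the proof we assume that $C=\{1\}$.

\medskip\noindent\emph{The recursion.}
We build $E$-groups $K_{-1}=\{1\}\le K_0=F(Z)\le K_1\le\cdots$. At stage $n\ge0$ we also have, for every $t\in\Lambda$, an $E$-subgroup $D_t$ with $K_{n-1}\le D_t\le K_n$ and an $E$-equivariant isomorphism $t\colon D_t\to D_{t^{-1}}$, whose inverse is the map named $t^{-1}$. We require that:
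\begin{itemize}
\item[(a)] every $D_t$ is rigid in $K_n$;
\item[(b)] $D_t\cap D_{t'}=K_{n-1}$ for distinct ordinary $t,t'\in\Lambda$;
\item[(c)] if $t$ is ordinary, $x\in D_t$ and $t(x)=x$, then $x=1$;
\item[(d)] if $j\in J$ and $x\in K_{n-1}\setminus\{1\}$, then $v_j(x)\in D_{s_j}$ and $w_j(x)=r_j(\Stab(x))$.
\end{itemize}
At stage $0$, all $D_t$ are trivial.

Suppose that stage $n$ is complete. Write $K=K_n$ and $Y=K_n\setminus K_{n-1}$. For $t\in\Lambda$, take a copy $K^t$ of the $E$-group $K$, and denote the isomorphism $K\to K^t$ again by $t$. Identifying the new element $t(d)\in K^t$ with the old element $t(d)\in D_{t^{-1}}$ for every $d\in D_t$, form
\[
P_t=K*_{D_{t^{-1}}}K^t.
\]
Let $K_{n+1}$ be the free product of the groups $P_t$, $t\in\Lambda$, amalgamating $K$. By (a), the group $D_{t^{-1}}$ is rigid in both $K$ and $K^t$. Applying Lemma \ref{lem:rigid} first to each $P_t$ and then to $K_{n+1}$, we obtain:
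\begin{gather}
K\text{ and all }P_t\text{ are rigid in }K_{n+1};\label{eq:rigid}\\
K_{n+1}^\Delta\text{ is generated by }K^\Delta\text{ and the groups }t(K^\Delta),\ t\in\Lambda,\text{ for every }\Delta\le E.\label{eq:fixed}
\end{gather}
The map $t\colon K\to K^t$ and the inverse of the map $t^{-1}\colon K\to K^{t^{-1}}$ agree on $D_t$. Together they define an equivariant isomorphism
\begin{equation}\label{eq:t}
t\colon P_{t^{-1}}\to P_t
\end{equation}
which extends the old map $t$. The maps \eqref{eq:t} for $t$ and $t^{-1}$ are mutually inverse. The elements $v_j(x)\in K_{n+1}$ are now defined for all $x\in K$.

\begin{claim}\label{cl:W}
Let $W$ be one of the terms \eqref{eq:W}. Suppose that $x,y\in Y$, $g,g'\in K$, $\varepsilon=\pm1$ and $gW(x)=W(y)^\varepsilon g'$. Then $\varepsilon=1$, $x=y$ and $g=g'=1$. Moreover, $W(x)\notin K$ for every $x\in Y$.
\end{claim}
\begin{proof}
Say that $x$ \emph{spoils} an ordinary letter $t$ if $x\in D_t\cup D_{t^{-1}}$. By (b), each element of $Y$ spoils at most one letter. We always have $u_t(x)\in P_t$. If $x$ does not spoil $t$, then \eqref{eq:u} is a reduced product of length $5$ in $P_t$, so $u_t(x)\notin K$.

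We first show that if $t$ is spoiled by neither $x$ nor $y$, and $h,h'\in K$ satisfy $hu_t(x)=u_t(y)h'$, then
\begin{equation}\label{eq:connect}
h=h'\in D_{t^{-1}},\qquad hx=yh,\qquad h\,t(x)=t(y)\,h.
\end{equation}
By Fact \ref{fact:amalgam}(i), applied in $P_t$, there are $c_0,\dots,c_5\in D_{t^{-1}}$ with $c_0=h$, $c_5=h'$ and
\[
c_0t(x)=t(y)c_1,\quad c_1x=yc_2,\quad c_3t(x)=t(y)c_2,\quad c_4x=yc_3,\quad c_4t(x)=t(y)c_5.
\]
Lemma \ref{lem:mal} gives $(c_0,c_1)=(c_3,c_2)=(c_4,c_5)$ and $(c_1,c_2)=(c_4,c_3)$. So all $c_l$ coincide, which proves \eqref{eq:connect}.

In $K_{n+1}$, the element $W(x)$ is a reduced product of length at least $5$, whose terms lie in factors $P_{t_i}$ with increasing $i$. The same is true of $W(y)$. By Fact \ref{fact:amalgam}(i), we get $W(x)\notin K$ and $\varepsilon=1$, and the elements
\[
h_i=W_{\le i}(y)^{-1}\,g\,W_{\le i}(x),\qquad 0\le i\le6,
\]
belong to $K$. Here $W_{\le i}$ is the product of the first $i$ factors in \eqref{eq:W}.

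Choose $i\in\{1,3,5\}$ such that neither $t=t_i$ nor $t'=t_{i+1}$ is spoiled by $x$ or $y$, and put $h=h_i$. Then $h_{i-1}u_t(x)=u_t(y)h$ and $h_{i+1}u_{t'}(x)=u_{t'}(y)h$. By \eqref{eq:connect} and (b), $h\in D_{t^{-1}}\cap D_{t'^{-1}}=K_{n-1}\le D_t$. Applying $t$ to $hx=yh$, we get $t(h)t(x)=t(y)t(h)$ with $t(h)\in D_{t^{-1}}$. Comparing this with \eqref{eq:connect} and using Lemma \ref{lem:mal}, we find that $t(h)=h$. So $h=1$ by (c), and $x=y$. Now $g$ is conjugate to $h$, so $g=1$, and then $g'=1$.
\end{proof}

\begin{claim}\label{cl:D}
Let $j\in J$, and let $P$ be either $P_{s_j}$ or $P_{s_j^{-1}}$. Let $D$ be the subgroup generated by $P$ and $\{v_j(x):x\in Y\}$. Then:
\begin{itemize}
\item[(1)] the homomorphism $P*F(Y)\to D$ which is the identity on $P$ and sends each $x\in Y$ to $v_j(x)$ is an isomorphism;
\item[(2)] $D$ is rigid in $K_{n+1}$;
\item[(3)] every element of $D$ which is conjugate in $K_{n+1}$ into some $P_t$ is conjugate into $P$.
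\end{itemize}
\end{claim}
\begin{proof}
We omit the index $j$. Since $\gamma(v(x))=v(\gamma(x))$ for $\gamma\in E$, the group $D$ is an $E$-subgroup. Let $Q$ be generated by the six groups $P_t$ with $t$ in the sextuple of $W_2$, and let $Q'$ be generated by all other $P_t$. Then $K_{n+1}=Q*_KQ'$. Let $\mathcal X$ be the tree of this amalgam.

(1) Consider an element
\begin{equation}\label{eq:d}
d=p_0\,v(x_1)^{\varepsilon_1}p_1\cdots v(x_m)^{\varepsilon_m}p_m,
\end{equation}
where $m\ge1$, $p_l\in P$, $x_l\in Y$, $\varepsilon_l=\pm1$, and $p_l\ne1$ whenever $x_l=x_{l+1}$ and $\varepsilon_l=-\varepsilon_{l+1}$. Expanding $v$, we get
\begin{equation}\label{eq:d2}
d=q_0\,W_2(x_1)^{\varepsilon_1}q_1\cdots W_2(x_m)^{\varepsilon_m}q_m\qquad\text{with }q_l\in Q'.
\end{equation}
For $0<l<m$, write $x=x_l$, $y=x_{l+1}$ and $p=p_l$. Then $q_l$ is one of
\[
W_3(x)pW_1(y),\quad W_1(x)^{-1}pW_3(y)^{-1},\quad W_3(x)pW_3(y)^{-1},\quad W_1(x)^{-1}pW_1(y).
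\]
The terms $W_1$, $W_3$ and the group $P$ involve disjoint sets of factors $P_t$. So Fact \ref{fact:amalgam}(i) shows that $q_0,q_m\notin K$, that the first two elements above are not in $K$, and that the last two are not in $K$ when $p\notin K$. If $p\in K$ and one of the last two lies in $K$, then $x=y$ and $p=1$ by Claim \ref{cl:W}, which we have excluded. Hence \eqref{eq:d2} is a reduced product in $Q*_KQ'$, and (1) follows.

Let $\mathcal T$ be the Bass--Serre tree of $D=P*F(Y)$ with vertex set $D/P$ and an oriented edge from $dP$ to $dv(x)P$ for each $(d,x)\in D\times Y$. The group $D\rtimes E$ acts on $\mathcal T$ and preserves the orientation. For $d$ as in \eqref{eq:d}, the distance from $P$ to $dP$ in $\mathcal T$ is $m$, and the distance from $Q'$ to $dQ'$ in $\mathcal X$ is $4m$. Therefore, by Fact \ref{fact:bounded},
\begin{equation}\label{eq:elliptic}
\text{a subgroup of $D\rtimes E$ with bounded orbits in $\mathcal X$ preserves a coset $dP$ with $d\in D$.}
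\end{equation}

(3) Every $P_t$ fixes a vertex of $\mathcal X$, so this follows from \eqref{eq:elliptic}.

(2) Let $\mathcal Y$ be the smallest subtree of $\mathcal X$ containing the vertices $dQ'$, $d\in D$. Every geodesic segment in $\mathcal Y$ lies on a geodesic between two of these vertices. Call a geodesic segment of length $2$ whose midpoint is a coset of $Q$ a \emph{turn}. Since \eqref{eq:d2} is reduced, the ends of every turn in $\mathcal Y$ have the form
\[
aK\ \text{ and }\ aW_2(x)K,\qquad\text{where }x\in Y\text{ and }a\in D\,W_1(x).
\]
Suppose that this turn also lies in $z\mathcal Y$, where $z\in K_{n+1}$. Then its ends are also $bK$ and $bW_2(y)K$, with $y\in Y$ and $b\in zD\,W_1(y)$. If $aK=bW_2(y)K$, then $g=W_2(y)^{-1}b^{-1}a\in K$ and $gW_2(x)\in W_2(y)^{-1}K$, contrary to Claim \ref{cl:W}. So $g=b^{-1}a\in K$ and $gW_2(x)\in W_2(y)K$. Claim \ref{cl:W} now gives $a=b$ and $x=y$, whence $z\in D$.

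Let $A\le K_{n+1}\rtimes E$ preserve two distinct cosets of $D$. By symmetry, it suffices to find a fixed point in the first one, and after a translation we may assume that the cosets are $D$ and $zD$. Then $A$ preserves $\mathcal Y$ and $z\mathcal Y$. These subtrees share no turn, so their intersection is bounded or empty. The group $A$ preserves this intersection or, if it is empty, the shortest segment joining the two subtrees. Hence $A$ has bounded orbits in $\mathcal X$. Applying \eqref{eq:elliptic} to $A$ and to $z^{-1}Az$, we see that $A$ preserves a coset of $P$ inside $D$ and a coset of $P$ inside $zD$. By \eqref{eq:rigid}, $A$ fixes a point in each of them.
\end{proof}

We can now complete stage $n+1$. For ordinary $t\in\Lambda$, the new group $D_t$ is $P_{t^{-1}}$ and the new map is \eqref{eq:t}. For $s=s_j^{\pm1}$, the new group $D_s$ is generated by $P_{s^{-1}}$ and $\{v_j(x):x\in Y\}$. We extend the map $s_j$ of \eqref{eq:t} by
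\begin{equation}\label{eq:s}
s_j(v_j(x))=v_j(x)\,r_j(\Stab(x))\qquad(x\in Y).
\end{equation}
Since $r_j(\Stab(x))\in K_0\le P_{s_j}$, Claim \ref{cl:D}(1) shows that this defines an isomorphism between the new groups $D_{s_j}$ and $D_{s_j^{-1}}$. It is equivariant by our assumption on $r_j$. We let $s_j^{-1}$ be its inverse.

Condition (a) holds by \eqref{eq:rigid} and Claim \ref{cl:D}(2). Condition (b) holds because distinct factors $P_t$ meet in $K$, and (d) follows from \eqref{eq:s} and the old condition (d). If $t$ is ordinary and $t(x)=x$, then $x\in P_{t^{-1}}\cap P_t=K$, so $t(x)\in K\cap K^t$. Thus $x$ lies in the old group $D_t$, and $x=1$. This gives (c).

\medskip\noindent\emph{The limit group.}
Let $S=\bigcup_nK_n$. Each $t\in\Lambda$ becomes an automorphism of $S$ commuting with $E$, so $S$ is an $(E\times\Phi)$-group. Item (i) follows from (d). Item (ii) follows from \eqref{eq:fixed}, because $F(Z)^\Delta=F(Z^\Delta)$ by the uniqueness of reduced words.

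We check (iii). By \eqref{eq:rigid} and Lemma \ref{lem:mal}, each $K_n$ is malnormal in $K_{n+1}$, and hence in $S$. Let $\varphi=t_m\cdots t_1$ be a non-empty reduced word with $t_l\in\Lambda$. Let $x_0\in K_0\setminus\{1\}$ and $x_l=t_l(x_{l-1})\in K_l$. We show by induction that
\begin{equation}\label{eq:notconj}
\text{$x_l$ is not conjugate in $K_l$ into the group $D_t$ of stage $l$, unless $l\ge1$ and $t=t_l^{-1}$.}
\end{equation}
This is clear for $l=0$. Assume it for some $l<m$, and put $t=t_{l+1}$. Then $x_{l+1}$ is not conjugate in $K_l^t$ into the amalgamated subgroup of $P_t$. By Lemma \ref{lem:conj}, it is not conjugate in $P_t$ into $K_l$. By the same lemma, it is not conjugate in $K_{l+1}$ into any $P_{t'}$ with $t'\ne t$. Together with Claim \ref{cl:D}(3), this gives \eqref{eq:notconj} for $l+1$.

All groups $D_t$ of stage $m$ contain $x_0$, so $x_m=\varphi(x_0)$ is not conjugate to $x_0$ in $K_m$. Since $K_m$ is malnormal in $S$, these elements are not conjugate in $S$ either.

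\medskip\noindent\emph{The general case.}
Now let $C$ be arbitrary. Carry out the recursion for the compositions of the maps $r_j$ with the projection onto $F(Z)$. We lift it, stage by stage, to a chain of $E$-groups $\widetilde K_n$ with central subgroup $C$ and $\widetilde K_n/C=K_n$. The maps $t$ are lifted to equivariant isomorphisms between the preimages $\widetilde D_t$ of the groups $D_t$, and these lifts are the identity on $C$.

Start with $\widetilde K_0=F(Z)\times C$. Given stage $n$, form $\widetilde P_t$, $\widetilde K_{n+1}$ and the maps \eqref{eq:t} from $\widetilde K_n$ and the groups $\widetilde D_t$ exactly as before. All amalgamated subgroups contain $C$. So $C$ remains central, and the quotients by $C$ are $P_t$ and $K_{n+1}$. The exponents in $v_j$ add up to $0$, so $v_j(x)$ depends only on the coset $xC$.

For $P$ and $D$ as in Claim \ref{cl:D}, consider the homomorphism $\widetilde P*_C(F(Y)\times C)\to\widetilde D$ which is the identity on $\widetilde P$ and sends $xC\in Y$ to $v_j(x)$. It is the identity on $C$ and an isomorphism modulo $C$, so it is an isomorphism. We can therefore extend $s_j$ by $s_j(v_j(x))=v_j(x)r_j(\Stab(xC))$ for $xC\in Y$. This extension is equivariant, and it is an isomorphism for the same reason. The group $S=\bigcup_n\widetilde K_n$ satisfies (i) and (ii).
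\end{proof}

\section{Open subgroups and lattice-valued groups}\label{sec:appl}

Our first application of Theorem \ref{thm:terms} is a version of \cite[Lemma 3.1]{YZ} for arbitrary families of subgroups, which need not be abelian or normal.

\begin{theorem}\label{thm:open}
Let $\mathcal U$ be a family of subgroups of a group $H$. Then $H$ is a subgroup of a group $G$ such that restriction to $H$ is an order isomorphism from $\HH(G)$ onto
\[
\{\sigma\in\HH(H):\text{every member of $\mathcal U$ is $\sigma$-open}\}.
\]
\end{theorem}
\begin{proof}
Let $Z$ be the disjoint union of the $H$-sets $H/U$, $U\in\mathcal U$, and two $H$-fixed points $c_1,c_2$. Apply Theorem \ref{thm:terms} with $E=H$, $C=\{1\}$ and a single map $r$ with constant value $c_1$. We get $\Phi$, $S$ and a $\Phi$-term $w$ with $w(x)=c_1$ for all $x\in S\setminus\{1\}$. Put $G=S\rtimes(H\times\Phi)$.

Let $\tau\in\HH(G)$. The map $w\colon S\to S$ is $\tau$-continuous, so $\{1\}=\{x\in S:w(x)\ne c_1\}$ is open in $S$. Thus $S$ is a discrete normal subgroup, and so the centralizer in $G$ of each element of $S$ is $\tau$-open.

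Suppose that $g=xh\varphi$, where $x\in S$, $h\in H$ and $\varphi\in\Phi$, commutes with $c_1$ and $c_2$. Then $x\varphi(c_1)x^{-1}=c_1$, so $\varphi=1$ by Theorem \ref{thm:terms}(iii). Now $x$ commutes with $c_1$ and $c_2$. By malnormality $x\in F(Z)$, and hence $x=1$. So $H$ is the centralizer of $\{c_1,c_2\}$, and it is $\tau$-open. Each $U\in\mathcal U$ is the centralizer in $H$ of a point of $Z$, so it is $\tau$-open too. As $H$ is open in every $\tau\in\HH(G)$, restriction is an order embedding into the displayed set.

Conversely, let $\sigma$ belong to this set. Every point of $Z$ has a $\sigma$-open stabilizer in $H$. By Theorem \ref{thm:terms}(ii) with $\Delta=\{1\}$, the group $S\rtimes\Phi$ is generated by $Z\cup\Phi$, and $H$ centralizes $\Phi$. Hence $(H,\sigma)$ acts continuously on the discrete group $S\rtimes\Phi$. The product topology on $G=(S\rtimes\Phi)\rtimes H$ is then a Hausdorff group topology extending $\sigma$.
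\end{proof}

Lattices were represented by subgroups in the work of Whitman \cite{Whitman} and T\r{u}ma \cite{Tuma}. Our second application gives a representation in which the position of an element in the lattice is computed by a single term.

\begin{theorem}\label{thm:T}
Let $L$ be a lattice with least element $\bot$ and largest element $\top\ne\bot$. There exist a group $\Phi$, an infinite $\Phi$-group $T$, a central subgroup $C$ of $T$ of order $3$ fixed pointwise by $\Phi$, a map $\nu\colon T\to L$, and elements $\xi_a\in T$ for $a\in L$, with the following properties. Here $T_a$ is the smallest $\Phi$-subgroup of $T$ containing $\{\xi_b:b\ge a\}$.
\begin{itemize}
\item[(i)] $\xi_\top=1$, $T_\bot=T$, and $T_a\cap C=\{1\}$ for $a\ne\bot$.
\item[(ii)] $CT_a=\{x\in T:\nu(x)\ge a\}$ for all $a\in L$.
\item[(iii)] $\nu(\xi_{a_1}\cdots\xi_{a_k})=a_1\wedge\dots\wedge a_k$ for all $a_1,\dots,a_k\in L$.
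\item[(iv)] The following self-maps $\rho$ and $\chi_b$, $b\in L$, of $T$ are given by $\Phi$-terms:
\[
\rho(x)=\xi_{\nu(x)},\qquad \chi_b(x)=\begin{cases}\xi_b&\text{if }\nu(x)\le b,\\ 1&\text{otherwise.}\end{cases}
\]
\end{itemize}
If $L$ is countable, then so are $\Phi$ and $T$.
\end{theorem}
\begin{proof}
Let $E$ be the free group on $\{g_a:a\in L\}$, and let $E_a=\langle g_b:b\le a\rangle$. Then $E_\top=E$ and $E_a\cap E_b=E_{a\wedge b}$. Each $E_a$ contains $g_\bot$ and is malnormal in $E$, being a free factor. Therefore,
\begin{equation}\label{eq:gbot}
\gamma^{-1}g_\bot\gamma\in E_a\quad\text{implies}\quad\gamma\in E_a.
\end{equation}
In particular, the subgroup $\gamma E_a\gamma^{-1}$ determines both $a$ and the coset $\gamma E_a$.

Let $Z=\bigsqcup_{a\ne\top}E/E_a$. For $a\ne\top$, let $\xi_a\in Z$ be the coset $E_a$, and put $\xi_\top=1\in F(Z)$. By \eqref{eq:gbot},
\begin{equation}\label{eq:Zfix}
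Z^{E_a}=\{\xi_b:a\le b\ne\top\}.
\end{equation}
Let $C=\langle z\rangle$ be cyclic of order $3$. We let $g_\bot$ fix $z$, and we let every other $g_a$ invert it.

We define maps $r_\rho$, $r_z$ and $r_b$, $b\in L$, on the subgroups of $E$. At $\gamma E_a\gamma^{-1}$, the map $r_\rho$ takes the value $\gamma(\xi_a)$, the map $r_b$ takes the value $\gamma(\xi_b)$ if $a\le b$, and $r_z$ takes the value $\gamma(z)$ if $a=\bot$. All remaining values are $1$. These maps are well defined, because in each case $E_a$ fixes the element to which $\gamma$ is applied. Theorem \ref{thm:terms} now provides $\Phi$, $S$ and terms $w_\rho$, $w_z$, $w_b$.

Let $T$ be the preimage in $S$ of $(S/C)^{E_\bot}$. Take $x\in T$ and put $\Delta=\Stab(xC)\ge E_\bot$. By Theorem \ref{thm:terms}(ii) and \eqref{eq:Zfix}, modulo $C$ the element $x$ lies in the $\Phi$-subgroup generated by finitely many elements $\xi_{b_1},\dots,\xi_{b_k}$, each of them fixed by $\Delta$. It follows that $\Delta=E_{b_1}\cap\dots\cap E_{b_k}=E_{b_1\wedge\dots\wedge b_k}$. So we may define $\nu(x)$ by
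\[
\Stab(xC)=E_{\nu(x)}.
\]

Item (ii) follows from Theorem \ref{thm:terms}(ii) and \eqref{eq:Zfix}. Item (iii) holds because the stabilizer of a reduced word in $F(Z)$ is the intersection of the stabilizers of its letters. By Theorem \ref{thm:terms}(i), $\rho=w_\rho$ and $\chi_b=w_b$ on $T\setminus C$. All four maps are equal to $1$ on $C$, so (iv) holds.

Finally, $z=w_z(\xi_\bot)\in T_\bot$, so $T_\bot=CT_\bot=T$. If $a\ne\bot$, then $g_a$ fixes $T_a$ pointwise and inverts $z$, so $T_a\cap C=\{1\}$. This proves (i). The group $T$ is infinite as it contains $\xi_\bot\in Z$, and it is countable when $L$ is, because $T=T_\bot$.
\end{proof}

By (ii), $\nu(x)$ depends only on $xC$, and $\nu(x)=\top$ precisely when $x\in C$.

The next two sections deal with a direct sum of copies of $T$, taken modulo a subgroup of the direct sum of the copies of $C$. In such a group we use the following notation. For $x\in T$ and a finite set $A$ of indices, $x[A]$ is the element with coordinates $x$ on $A$ and $1$ elsewhere, and $x[i]=x[\{i\}]$. We write $\nu_i(y)$ for the value of $\nu$ at the $i$th coordinate of $y$. The group $\Phi$ acts diagonally, so the terms $\rho$ and $\chi_b$ act coordinatewise. Put
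\[
x\sqcap y=xy\,\rho(xy)^{-1}.
\]
By Theorem \ref{thm:T}(iii), $\rho(\xi_a[A]\xi_a[B])=\xi_a[A\cup B]$. Therefore,
\begin{equation}\label{eq:cap}
\xi_a[A]\sqcap\xi_a[B]=\xi_a[A\cap B].
\end{equation}
The index set will be a regular cardinal, and $x[i]\to1$ means that every neighbourhood contains $x[i]$ for all sufficiently large $i$.

\begin{lemma}\label{lem:conv}
In a $\Phi$-invariant group topology on such a group, $\xi_a[i]\to1$ implies that $x[i]\to1$ for all $x\in T_a$.
\end{lemma}
\begin{proof}
The elements $x\in T$ with $x[i]\to1$ form a $\Phi$-subgroup. It contains $\xi_a$, and hence it contains $\xi_b=\chi_b(\xi_a)$ for every $b\ge a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The implication (i)$\to$(ii) was noted in the introduction. Assume (ii), and let $L$ be $\mathbb P$ with a new least element $\bot$ adjoined. Let $\ell$ be the largest length of a chain in $L$. Every non-empty subset of $L$ closed under joins has a largest element, so $L$ is a lattice with a largest element $\top$. Moreover, every subset of $L$ has a meet, which is the meet of at most $\ell$ of its members.

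Apply Theorem \ref{thm:T} to $L$, and let $\lambda=|T|^+$. This is a regular uncountable cardinal larger than $|L|$. Define
\[
N=\Bigl(\bigoplus_{i<\lambda}T\Bigr)\Big/\Bigl\{(c_i)\in\bigoplus_{i<\lambda}C:\prod_ic_i=1\Bigr\}.
\]
All copies of $C$ have the same image in $N$, which we identify with $C$. The group $\Pi=\Phi^\lambda\rtimes\Sym(\lambda)$ acts on $N$ in the natural way. For $a\in L$ and $\alpha<\lambda$, let
\[
N(a,\alpha)=\langle x[i]:x\in T_a,\ \alpha\le i<\lambda\rangle.
\]
By Theorem \ref{thm:T}(i),
\begin{equation}\label{eq:C}
N(\bot,0)=N,\qquad C\le N(\bot,\alpha),\qquad C\cap N(a,\alpha)=\{1\}\ \text{ for }a\ne\bot.
\end{equation}

Call a topology $\sigma\in\HH(N)$ \emph{admissible} if it is $\Pi$-invariant and all subgroups $N(\bot,\alpha)$ are $\sigma$-open. The group topologies on $H=N\rtimes\Pi$ in which $N$ is open correspond, by restriction, to the $\Pi$-invariant group topologies on $N$. So Theorem \ref{thm:open}, applied to $H$ and $\{N(\bot,\alpha):\alpha<\lambda\}$, gives a group $G$ such that $\HH(G)$ is isomorphic to the poset of admissible topologies. It remains to identify this poset with $\mathbb P$.

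Let $a\in\mathbb P$. Each element of $N$ centralizes $N(a,\alpha)$ for all large $\alpha$. So the subgroups $N(a,\alpha)$, $\alpha<\lambda$, form a base of neighbourhoods of a group topology $\sigma_a$ on $N$. Their intersection lies in $C$, so $\sigma_a$ is Hausdorff by \eqref{eq:C}. As $\lambda$ is regular, its permutations send bounded sets to bounded sets. It follows that $\sigma_a$ is admissible. If $a\le b$, then $\sigma_a\subseteq\sigma_b$. Conversely, if $\sigma_a\subseteq\sigma_b$, then $\xi_b[i]\in N(a,0)$ for some $i$, so $b=\nu(\xi_b)\ge a$. Thus $a\mapsto\sigma_a$ is an order embedding.

Now let $\sigma$ be an arbitrary admissible topology. For a function $\beta\colon\lambda\to L$, put
\[
M(\beta)=\{x\in N:\nu_i(x)\ge\beta(i)\text{ for all }i<\lambda\}.
\]
This is a subgroup by Theorem \ref{thm:T}(ii). We write $M(b)$ when $\beta$ is constant with value $b$. Since $M(\bot)=N$ and $M(b)\cap M(b')=M(b\vee b')$, there is a largest $a\in L$ such that $M(a)$ is $\sigma$-open. We shall prove that $a\ne\bot$ and $\sigma=\sigma_a$. In the next three claims, all topological notions refer to $\sigma$.

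\begin{claim}\label{cl:type}
Let $O$ be a neighbourhood. Then for every sufficiently large $i<\lambda$ there is $x\in O$ with $\nu_i(x)=a$.
\end{claim}
\begin{proof}
Choose a neighbourhood $V\subseteq M(a)$ such that $\rho(x_1)\cdots\rho(x_\ell)\in O$ for all $x_1,\dots,x_\ell\in V$. Put $\beta(i)=\bigwedge\{\nu_i(x):x\in V\}$. Then $\beta(i)\ge a$ for all $i$. The subgroup $M(\beta)$ contains $V$, so it is open.

Suppose that $\beta$ takes a value $b$ on a set $I$ of size $\lambda$. Choose $\pi\in\Sym(\lambda)$ with $I\cup\pi(I)=\lambda$. The open subgroup $M(\beta)\cap\pi(M(\beta))$ is contained in $M(b)$, so $b=a$ by the choice of $a$. Since $\lambda$ is regular and $|L|<\lambda$, we conclude that $\beta(i)=a$ for all large $i$.

For such $i$, there are $x_1,\dots,x_\ell\in V$ with $\nu_i(x_1)\wedge\dots\wedge\nu_i(x_\ell)=a$. By Theorem \ref{thm:T}(iii), the element $x=\rho(x_1)\cdots\rho(x_\ell)$ is as required.
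\end{proof}

The proof of the next claim uses Lov\'asz's observation that a hypergraph in which no two edges meet in exactly one point is $2$-colourable \cite[\S13]{Lovasz}.

\begin{claim}\label{cl:single}
$\xi_a[i]\to1$.
\end{claim}
\begin{proof}
Suppose not. Then $a\ne\top$, and there is a neighbourhood $O$ such that $I=\{i<\lambda:\xi_a[i]\notin O\}$ has size $\lambda$. Choose a neighbourhood $V$ such that $x\sqcap y\in O$ for all $x,y\in V$. Call a non-empty finite set $A\subseteq I$ an \emph{edge} if $\xi_a[A]\in V$. By \eqref{eq:cap}, there are no edges $A,B$ with $|A\cap B|=1$.

By Zorn's lemma, there is a maximal set $I_0\subseteq I$ containing no edge. Then $I\setminus I_0$ contains no edge either. Indeed, if $A\subseteq I\setminus I_0$ is an edge and $i\in A$, then maximality gives an edge $B$ with $i\in B\subseteq I_0\cup\{i\}$, and $A\cap B=\{i\}$. So some set $I'\subseteq I$ of size $\lambda$ contains no edge.

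In the $\Phi$-term for $\chi_a$, replace each $\varphi\in\Phi$ by the element of $\Phi^\lambda$ which equals $\varphi$ on $I'$ and $1$ elsewhere. We obtain a continuous map $\chi\colon N\to N$. It acts as $\chi_a$ on the coordinates in $I'$. It sends the other coordinates to $1$, because the exponents of a term add up to $0$. By Claim \ref{cl:type}, there are $i\in I'$ and $x\in\chi^{-1}(V)$ with $\nu_i(x)=a$. Then $\chi(x)=\xi_a[A]\in V$ for a finite set $A$ with $i\in A\subseteq I'$. So $I'$ contains an edge, a contradiction.
\end{proof}

\begin{claim}\label{cl:tail}
Every neighbourhood $O$ contains $N(a,\alpha)$ for some $\alpha<\lambda$.
\end{claim}
\begin{proof}
For $k\ge1$, choose a neighbourhood $O_k$ such that every product of $k$ elements of $O_k$ lies in $O$. By Claim \ref{cl:single} and Lemma \ref{lem:conv}, $x[i]\to1$ for all $x\in T_a$. Since $\lambda$ is regular and $\lambda>|T|\ge\omega$, there is $\alpha<\lambda$ such that $x[i]\in O_k$ for all $x\in T_a$, $k\ge1$ and $i\ge\alpha$. Every element of $N(a,\alpha)$ is a product of $k$ such elements $x[i]$ for some $k$, so it belongs to $O$.
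\end{proof}

Since $\sigma$ is Hausdorff, Claim \ref{cl:tail} and \eqref{eq:C} show that $a\ne\bot$. Thus $a\in\mathbb P$, and $\sigma\subseteq\sigma_a$ by Claim \ref{cl:tail}.

For the reverse inclusion, use the finiteness of $C$ to choose a $\sigma$-neighbourhood $O$ with $OO^{-1}\cap C=\{1\}$. Let $\alpha$ be any ordinal below $\lambda$ with $N(a,\alpha)\subseteq O$. By Theorem \ref{thm:T}(ii), $C\,N(a,\alpha)=M(a)\cap N(\bot,\alpha)$, so this subgroup is $\sigma$-open. If $cy\in O$ with $c\in C$ and $y\in N(a,\alpha)$, then $c\in OO^{-1}$, so $c=1$. Hence $N(a,\alpha)=O\cap C\,N(a,\alpha)$ is a $\sigma$-neighbourhood. This holds for all large $\alpha$, so $\sigma=\sigma_a$.
\qed

\section{Proof of Theorem \ref{thm:countable}}\label{sec:countable}

Adjoin to $L$ a new least element $\bot$ and a new largest element $\top$, and apply Theorem \ref{thm:T} to the resulting countable lattice. Let $\Sigma$ be the group of finitely supported permutations of $\omega$, and let $\Sigma_n$ be the pointwise stabilizer of $\{0,\dots,n-1\}$ in $\Sigma$. Define countable groups
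\[
N=\bigoplus_{i<\omega}T/C,\qquad G=N\rtimes(\Sigma\times\Phi),
\]
where $\Sigma$ permutes the coordinates and $\Phi$ acts diagonally. For $a\in L$ and $n<\omega$, consider the subgroups
\[
N(a,n)=\langle x[i]:x\in T_a,\ i\ge n\rangle,\qquad U(a,n)=N(a,n)\Sigma_n.
\]
By Theorem \ref{thm:T}(ii), $N(a,0)=\{x\in N:\nu_i(x)\ge a\text{ for all }i\}$.

Each element of $G$ normalizes $U(a,n)$ for all large $n$, and $\bigcap_nU(a,n)=\{1\}$. So the subgroups $U(a,n)$, $n<\omega$, form a countable base of neighbourhoods of a topology $\tau_a\in\HH(G)$, which is therefore metrizable. If $a\le b$, then $\tau_a\subseteq\tau_b$. If $\tau_a\subseteq\tau_b$, then $\xi_b[i]\in N(a,0)$ for some $i$, so $a\le b$. This proves (i).

To prove (ii), let $\ell\ge1$ bound the lengths of the chains in $[a,b]$, and let $\tau$ be a group topology with $\tau_a\subseteq\tau\subseteq\tau_b$. From now on, topological notions refer to $\tau$. Every $U(a,n)$ is open, and every neighbourhood contains some $U(b,n)$. In particular, $N(a,n)=U(a,n)\cap N$ is open in $N$. The elements $c\in[a,b]$ for which $N(c,0)$ is open in $N$ form a non-empty set closed under joins. Let $c$ be the largest of them. We show that $\tau=\tau_c$.

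\begin{claim}\label{cl:lower}
$\tau_c\subseteq\tau$.
\end{claim}
\begin{proof}
Fix $n$. The subgroup $N(c,n)=N(c,0)\cap N(a,n)$ is open in $N$. Choose a neighbourhood $O$ with $OO\cap N\subseteq N(c,n)$, and $m\ge n$ with $\Sigma_m\subseteq O$. Let $x\pi\in O\cap U(a,m)$, where $x\in N$ and $\pi\in\Sigma_m$. Then $x=(x\pi)\pi^{-1}\in OO\cap N$, so $x\pi\in U(c,n)$. Thus $U(c,n)$ is a neighbourhood.
\end{proof}

\begin{claim}\label{cl:single2}
$\xi_c[i]\to1$.
\end{claim}
\begin{proof}
For $x_0,\dots,x_\ell\in N$ and $\pi_0,\dots,\pi_\ell\in\Sigma$, put
\[
y=\chi_c\bigl(x_0\,\rho(\pi_1x_1\pi_1^{-1})\cdots\rho(\pi_\ell x_\ell\pi_\ell^{-1})\bigr),\qquad\Psi=y\sqcap(\pi_0y\pi_0^{-1}).
\]
Then $\Psi$ is a continuous function of these $2\ell+2$ arguments, and $\Psi=1$ when they all equal $1$. Given a neighbourhood $O$, choose a neighbourhood $V$ such that $\Psi\in O$ whenever all arguments lie in $V$. Choose $n$ with $U(b,n)\subseteq V$. We show that $\xi_c[i]\in O$ for every $i\ge n$.

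Let $V'=V\cap N(a,n)$. The elements $b\wedge\nu_j(x)$ with $x\in V'$ and $j\ge n$ belong to $[a,b]$. So they have a meet $d\in[a,b]$, and there are $x_1,\dots,x_\ell\in V'$ and $j_1,\dots,j_\ell\ge n$ such that
\[
d=b\wedge\nu_{j_1}(x_1)\wedge\dots\wedge\nu_{j_\ell}(x_\ell).
\]
The subgroup $N(d,0)$ contains $V'$, so it is open in $N$. Hence $d\le c$.

Fix $i\ge n$. Put $x_0=\xi_b[i]$, and for $k=1,\dots,\ell$ choose $\pi_k\in\Sigma_n$ with $\pi_k(j_k)=i$. By Theorem \ref{thm:T}(iii), $\nu_i$ takes the value $d$ at the argument of $\chi_c$ above. Since $d\le c\ne\top$, we get $y=\xi_c[A]$ for a finite set $A$ with $i\in A$ and $\min A\ge n$. Choose $\pi_0\in\Sigma_n$ with $A\cap\pi_0(A)=\{i\}$. All arguments lie in $V$, so \eqref{eq:cap} gives $\xi_c[i]=\Psi\in O$.
\end{proof}

Let $O$ be a neighbourhood. Choose a neighbourhood $V$ with $V^4\subseteq O$, and $n$ with $\Sigma_n\subseteq V$. Every $x\in N(c,n)$ can be written as $x_1[i_1]\cdots x_k[i_k]$ with $x_l\in T_c$ and distinct $i_l\ge n$. By Claim \ref{cl:single2} and Lemma \ref{lem:conv}, we have $\pi x\pi^{-1}\in V$ for any $\pi\in\Sigma_n$ which makes $\pi(i_1),\dots,\pi(i_k)$ sufficiently large. Hence $x\in V^3$, and so $U(c,n)\subseteq V^4\subseteq O$. This shows that $\tau\subseteq\tau_c$. By Claim \ref{cl:lower}, $\tau=\tau_c$.
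\qed

\section{Open questions}\label{sec:questions}

If the supremum of a family of group topologies is discrete, then so is the supremum of a finite subfamily. In other words, the largest element of $\HH(G)$ is compact. So Theorem \ref{thm:main} does not extend to all join-semilattices, or even to all complete lattices.

\begin{question}
Is every algebraic lattice with compact largest element isomorphic to $\HH(G)$ for some group $G$?
\end{question}

For finite $\mathbb P$, the group built in Section \ref{sec:main} has cardinality $2^{\omega_1}$. By \cite{DP}, no countable group can replace it when $|\mathbb P|>1$.

\begin{question}
Is it provable in ZFC that every finite non-empty join-semilattice is isomorphic to $\HH(G)$ for a group $G$ of cardinality $\omega_1$?
\end{question}

\begin{question}
Which finite posets are isomorphic to $\HH(G)$ for a solvable group $G$?
\end{question}

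\begin{thebibliography}{99}

\bibitem{Arnautov} V.~I.~Arnautov, \emph{Properties of final unrefinable chains of groups topologies}, Bul. Acad. \c{S}tiin\c{t}e Repub. Mold. Mat. (2010), no.~2(63), 3--19.

\bibitem{DP} D.~Dikranjan and I.~Protasov, \emph{Counting maximal topologies on countable groups and rings}, Topology Appl. \textbf{156} (2008), 322--325.

\bibitem{Hesse} G.~Hesse, \emph{Zur Topologisierbarkeit von Gruppen}, Dissertation, Universit\"at Hannover, 1979.

\bibitem{Kourovka} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KT} A.~A.~Klyachko and A.~V.~Trofimov, \emph{The number of non-solutions of an equation in a group}, J. Group Theory \textbf{8} (2005), 747--754.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{Markov} A.~A.~Markov, \emph{On unconditionally closed sets}, in: Three Papers on Topological Groups, Amer. Math. Soc. Translation no.~30, 1950.

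\bibitem{Ol} A.~Yu.~Ol'shanskii, \emph{A remark on a countable non-topologizable group}, Vestnik Moskov. Univ. Ser.~I Mat. Mekh. (1980), no.~3, 103.

\bibitem{Peng} D.~Peng, \emph{On the lattice of group topologies}, Topology Appl. \textbf{388} (2026), 109868.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shelah} S.~Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, 1980, 373--394.

\bibitem{Tuma} J.~T\r{u}ma, \emph{Intervals in subgroup lattices of infinite groups}, J. Algebra \textbf{125} (1989), 367--399.

\bibitem{Whitman} P.~M.~Whitman, \emph{Lattices, equivalence relations, and subgroups}, Bull. Amer. Math. Soc. \textbf{52} (1946), 507--522.

\bibitem{YZ} J.~Yang and X.~Zhang, \emph{Finite distributive lattices as orders of Hausdorff group topologies}, preprint (2026), arXiv:2612.37031.

\end{thebibliography}

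\end{document}
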